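# A converse to Boggio's theorem: positivity for all powers of the Laplacian characterizes balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirichlet Green function of $(-\Delta)^s$ in a ball is positive for every $s>0$. We prove that no other bounded convex or $C^{1,1}$ domain has this property: in any other such domain, the Green function changes sign for all sufficiently large $s$, integer or not. The proof determines the limit of the Green function, as $s\to\infty$, in a boundary layer of width $1/s$. We also prove that for every $s>1$ and every dimension $n\ge2$, positivity fails in all sufficiently flat ellipsoids.

## 1. Introduction

Abatangelo, Jarohs and Saldaña [1] give a pointwise and variational framework for the Dirichlet problem

$$(-\Delta)^su=f\ \text{ in }\Omega,\qquad u\in H^s_0(\Omega),\tag{1}$$

for arbitrary $s>0$. We use $\hat u(\xi)=\int e^{-ix\cdot\xi}u\,dx$ and

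$$\mathcal E_s(u,v)=(2\pi)^{-n}\int_{\mathbb R^n}|\xi|^{2s}\hat u\,\overline{\hat v}\,d\xi,\qquad \|u\|_s^2=\mathcal E_s(u,u).$$

The space $H^s_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^n)$. For a bounded Lipschitz domain or a slab, it consists of the $H^s$ functions vanishing outside $\Omega$. If $\Omega$ lies in a slab, $\|\cdot\|_s$ is an equivalent norm, and (1) has a unique weak solution for $f\in L^2(\Omega)$. For integer $s$ this is the clamped polyharmonic problem.

Call $\Omega$ **$s$-positive** if $f\ge0$ implies $u\ge0$. If $\Omega$ is bounded and $s>n/2$, the Green function $G_s^\Omega$ is the continuous reproducing kernel of $(H_0^s(\Omega),\mathcal E_s)$, and $s$-positivity means $G_s^\Omega\ge0$.

Every bounded domain is $s$-positive for $s\le1$. Deciding what happens for $s>1$ is a basic problem of the higher-order theory, going back to Boggio and Hadamard; see [10].

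### Previous results

* Balls are $s$-positive for all $s$. This is due to Boggio [5] for integer $s$. For fractional $s>1$ it is due to Dipierro–Grunau [6] and Abatangelo–Jarohs–Saldaña [2].
* At a fixed order, positivity can survive small smooth perturbations of the ball. See Grunau–Sweers [12] for $n=2$ and integer $s$, and Grunau–Robert [11] for $s=2$.
* For $s=2$, positivity fails in a strip (Duffin [7]) and in eccentric ellipses (Garabedian [9]). Kozlov–Kondrat'ev–Maz'ya [14] gave counterexamples for even integers $s$, and Sweers [17] for $s=3$.
* Positivity fails in eccentric ellipsoids for $1<s<\frac32+\sqrt3$ [3].
* For $s\in(2k-1,2k)$, $k\in\mathbb N$, positivity fails in disconnected sets [2]. That mechanism does not work for $s\in(2k,2k+1)$; see [4]. The authors of [2] expected failure for every $s>1$.
* Li [15] recently disproved domain-independent bounds for polyharmonic Green functions in certain high-dimensional ranges.

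These counterexamples concern special domains. They leave open whether positivity at all orders characterizes balls, a question which, to my knowledge, goes back to Hayman and Korenblum [13] for integer orders.

### New results

Throughout, $n\ge2$, $d=n-1$, and $x=(y,t)\in\mathbb R^d\times\mathbb R$. We write $\mathbb R^n_+=\{t>0\}$.

A domain is a connected open set. Call it *semiconvex* if near each boundary point it is, after a rotation, the strict epigraph of a function $h$ with $h+C|y|^2$ convex for some $C$. All convex domains and all $C^{1,1}$ domains are semiconvex.

**Theorem 1 (Converse of Boggio's theorem).** *Let $\Omega\subset\mathbb R^n$ be a bounded semiconvex domain that is not a ball. Then there is $s_0(\Omega)$ such that $G_s^\Omega$ changes sign for every real $s\ge s_0(\Omega)$.*

In particular, a bounded semiconvex domain whose polyharmonic Green functions are nonnegative for infinitely many orders is a ball. By [12], $s_0$ cannot in general be independent of $\Omega$.

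Theorem 1 follows from an asymptotic formula that needs regularity at only one point. Let $\Omega$ be a bounded open set with $0\in\partial\Omega$. Say that $\partial\Omega$ is *twice differentiable at $0$*, with inner normal $e_n$ and second fundamental form $Q=Q^T$, if for each $\varepsilon>0$

$$\{t>q(y)+\varepsilon|x|^2\}\subset\Omega\subset\{t>q(y)-\varepsilon|x|^2\}\quad\text{near }0,\qquad q(y):=\tfrac12Qy\cdot y.\tag{2}$$

The curvature of the largest ball in $\Omega$ tangent at $0$ is

$$\kappa=\sup\{2p_n/|p|^2:\ p\notin\Omega,\ p\ne0\}\in(0,\infty).$$

By (2), the matrix $A:=\kappa I-Q$ is nonnegative. Define

$$\omega(\xi)=\frac\kappa2+\max_{\tau\in\mathbb R^d,\ |\tau|\le1}\Big(\tau\cdot\xi-\frac12A\tau\cdot\tau\Big),\tag{3}$$

$$K_\omega(x,x')=\frac{(2\pi)^{-d}}{t+t'}\int_{\mathbb R^d}e^{i\xi\cdot(y-y')-(t+t')\omega(\xi)}\,d\xi .\tag{4}$$

**Theorem 2 (Boundary limit).** *Let $\Omega$ be a bounded open set satisfying (2). As $s\to\infty$ through the reals,*

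$$\frac{s^{2s-n+1}\,\Gamma(s)^2}{(tt')^s}\;G^\Omega_s\Big(\frac xs,\frac{x'}s\Big)\longrightarrow e^{-q(y)/t-q(y')/t'}K_\omega(x,x')$$

*locally uniformly on $\mathbb R^n_+\times\mathbb R^n_+$. The limit is nonnegative if and only if $Q=\kappa I$. Hence, if $Q\neq\kappa I$, then $G_s^\Omega$ changes sign for all large $s$.*

This covers, for example, every bounded polyhedron, convex or not. Our last theorem treats each fixed order.

**Theorem 3 (Failure at every order).** *Let $s>1$ and $n\ge2$. The slab $S=\mathbb R^d\times(-1,1)$ is not $s$-positive. Moreover, there is a compact set $\Sigma\subset S$ such that no open set $\Omega$ with $\Sigma\subset\Omega\subset S$ is $s$-positive. In particular, the ellipsoid $\{|y|^2/R^2+t^2<1\}$ is not $s$-positive for large $R$.*

Thus the maximum principle holds in all bounded smooth convex domains if and only if $s\le1$.

Connectedness is needed in Theorem 1, since a union of two separated balls is $s$-positive for every integer $s$. I do not know whether the regularity assumption can be dropped entirely. For instance, Theorem 2 does not decide the case of two overlapping balls.

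**Method.** We identify the limit of the rescaled energy spaces, in the spirit of Mosco convergence. Inscribed balls and Boggio's formula show that the limit space is large enough. The matching upper bound uses the complex derivatives $\partial_t+i\tau\cdot\nabla_y$ with $|\tau|\le1$. These are local operators whose symbols are dominated by that of $(-\Delta)^{1/2}$. The sign change occurs because, along a suitable line, $\omega$ is exactly quadratic near zero but linear at infinity.

## 2. Preliminaries

### Boggio's formula

For a ball $B=B_R(c)$ put $\phi(x)=(R^2-|x-c|^2)/(2R)$. After a change of variable, the formula of [2, 5, 6] reads

$$\frac{s\,\Gamma(s)^2\,G_s^B(x,x')}{\phi(x)^s\phi(x')^s}=L_s^\phi(x,x'):=\frac{\Gamma(n/2)}{\pi^{n/2}}\int_0^1\frac{s\,\theta^{s-1}\,d\theta}{\big(|x-x'|^2+4\theta\phi(x)\phi(x')\big)^{n/2}}.\tag{5}$$

### Möbius invariance

Let $\Phi$ be a Möbius map of $\mathbb R^n$, $n\ge1$, with conformal factor $|\Phi'|$. For test functions $u$ supported away from its pole,

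$$u=|\Phi'|^{\,n/2-s}\,\tilde u\circ\Phi\quad\Longrightarrow\quad\|u\|_s=\|\tilde u\|_s.\tag{6}$$

This is well known (see [6]). To check it, it suffices to treat $\Phi(x)=x/|x|^2$ and the corresponding bilinear identity. Both sides are holomorphic in $s$ for $\operatorname{Re}s>-n/2$. For $-n/2<s<0$ the form has kernel $c\,|x-x'|^{-n-2s}$, and the identity follows from $|\Phi x-\Phi x'|=|x-x'|/(|x||x'|)$.

### Hardy spaces

Let $\mathsf H$ be the Hardy space of functions $F(t)=\int_0^\infty e^{-kt}a(k)\,dk$ on $\operatorname{Re}t>0$, with

$$\|F\|^2=\int_0^\infty|a|^2dk=\frac1{2\pi}\int_{\mathbb R}|F(ir)|^2dr.$$

The map $F(t)\mapsto t^{-1}F(1/t)$ is unitary on $\mathsf H$.

Put $\mathcal H=L^2(\mathbb R^d;\mathsf H)$. The Fourier transform in $y$ of $W\in\mathcal H$ has the form

$$\hat W(\xi,t)=\int_0^\infty e^{-kt}a(\xi,k)\,dk,\qquad\|W\|^2=(2\pi)^{-d}\iint|a|^2\,d\xi\,dk.$$

We call the essential support of $a$ the *spectrum* of $W$.

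A bounded measurable function $\Theta(y,t)$, holomorphic in $t$, acts on $\mathcal H$ by multiplication. It acts isometrically if $|\Theta|=1$ a.e. on $\mathbb R^d\times i\mathbb R$. Uniformly bounded multipliers that converge a.e. on $\mathbb R^d\times i\mathbb R$ converge strongly as operators.

Let $\mathcal H_\omega$ be the closed subspace of functions with spectrum in $\{k\ge\omega(\xi)\}$. Since $\omega\ge0$ and $\omega(\xi)\ge|\xi|-C$, its elements are continuous on $\mathbb R^n_+$, and its reproducing kernel is (4).

Replacing $\omega(\xi)$ by $|\xi|$ gives a space $\mathcal H_*$. By the formula for the Poisson kernel, its reproducing kernel is

$$K_*(x,x')=\frac{\Gamma(n/2)}{\pi^{n/2}}\big(|x-x'|^2+4tt'\big)^{-n/2}.\tag{7}$$

Finally, for a function $u$ on $\mathbb R^n$ define, on $\mathbb R^n_+$,

$$P_su=\sqrt s\,\Gamma(s)\,t^{-s}u.$$

## 3. A constraint on the spectrum

For $0\le\sigma<1$ and $v\in C_c^\infty(\mathbb R)$, let

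$$\partial^\sigma v(t)=\frac1{\Gamma(1-\sigma)}\int_{-\infty}^t(t-r)^{-\sigma}v'(r)\,dr.$$

This operator has symbol $(i\eta)^\sigma$. If $s=m+\sigma$ with $m\in\mathbb N$, then

$$v(t)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-r)^{s-1}\,\partial^\sigma v^{(m)}(r)\,dr.\tag{8}$$

The next lemma is needed only for noninteger orders.

**Lemma 4.** *Suppose $v\in C_c^\infty(\mathbb R)$ vanishes on $[-1,-\frac12]$, and put $v_-=v\mathbf 1_{(-\infty,-1)}$. Then $|\partial^\sigma v_-(t)|\le C\|\partial^\sigma v\|_{L^2}$ for $t\ge-\frac12$, with an absolute constant $C$.*

*Proof.* We may assume $\sigma>0$. Put $\psi(r)=(t-r)^{-1-\sigma}/\Gamma(-\sigma)$ for $r<-1$, and $\psi(r)=0$ for $r>-\frac12$. On $[-1,-\frac12]$ let $\psi$ be the constant that makes $\int\psi=0$. Then $\partial^\sigma v_-(t)=\int v\psi$.

For $r<-1$ we have $|\psi(r)|\le C\sigma(1-\sigma)|r|^{-1-\sigma}$. Hence the middle constant and $\|\psi\|_{L^2}$ are bounded by an absolute constant. For $|\eta|\le1$,

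$$|\hat\psi(\eta)|\le\int\min(2,|\eta r|)\,|\psi(r)|\,dr\le C|\eta|+C\sigma(1-\sigma)|\eta|^\sigma\int_0^\infty\frac{\min(2,r)}{r^{1+\sigma}}dr\le C|\eta|^\sigma.$$

Thus $\int|\eta|^{-2\sigma}|\hat\psi|^2\le C$. Now apply Plancherel and Cauchy–Schwarz. ∎

**Proposition 5.** *Let $q(y)=\frac12Qy\cdot y$ be any real quadratic form. Let $s\to\infty$ along a sequence, and let $u_s\in C_c^\infty(\mathbb R^n)$ satisfy $\|u_s\|_s\le1$. Assume that for all $R,\varepsilon>0$ and all sufficiently large $s$,*

$$u_s(y,t)=0\quad\text{if }\ |y|\le R,\quad -1\le t\le\frac{q(y)-\varepsilon}{s}.\tag{9}$$

*Suppose $e^{q(y)/t}P_su_s\to W$ locally uniformly on $\mathbb R^n_+$. Then $W\in\mathcal H$, $\|W\|\le1$, and the spectrum of $W$ lies in*

$$\Big\{k\ge\max_{|\tau|\le1}\big(\tau\cdot\xi+q(\tau)\big)\Big\}.$$

*Proof.* **Step 1: complex derivatives.** Write $s=m+\sigma$ with $m=\lfloor s\rfloor$. For $|\tau|\le1$ put

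$$D_\tau=\partial_t+i\tau\cdot\nabla_y,\qquad g_s^\tau(y,T)=s^{-1/2}\,(\partial_t^\sigma D_\tau^mu_s)(y,T/s).$$

Since $|\eta|^\sigma|i\eta-\tau\cdot\xi|^m\le(|\xi|^2+\eta^2)^{s/2}$, we have $\|g_s^\tau\|_{L^2}\le1$. Differentiating $D_\tau^{m+1}$ in $\tau$ gives

$$\partial_{\tau_j}\Big[\Big(\partial_T+\frac is\,\tau\cdot\nabla_y\Big)g_s^\tau\Big]=\frac{i(m+1)}s\,\partial_{y_j}g_s^\tau.\tag{10}$$

Let $\varphi\in C_c^\infty(\mathbb R^n)$. By (10), the function $\tau\mapsto\int g_s^\tau\,\partial_T\varphi$ is within $O(1/s)$ of a function whose Lipschitz constant is bounded independently of $s$. The functions $\partial_T\varphi$ are dense in $L^2$.

Arzelà–Ascoli and a diagonal argument therefore give a subsequence such that $g_s^\tau\rightharpoonup g^\tau$ in $L^2$ for every $|\tau|\le1$. The limit is weakly continuous in $\tau$, and $\|g^\tau\|_{L^2}\le1$. Integrating (10) along a ray and passing to the limit, we get, in distributions,

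$$\partial_Tg^{r\tau}-\partial_Tg^0=i\int_0^r\tau\cdot\nabla_yg^{\rho\tau}\,d\rho,\qquad0\le r\le1.\tag{11}$$

**Step 2: support and representation.** Fix $R>0$ and $0<\varepsilon<1$. For $|y|<R$ and large $s$, the function $v=D_\tau^mu_s(y,\cdot)$ vanishes on $[-1,(q(y)-\varepsilon)/s]$, which contains $[-1,-\frac12]$.

Split $v=v_-+v_+$ as in Lemma 4, and split $g_s^\tau=g_-+g_+$ accordingly. Then $g_+=0$ for $T<q(y)-\varepsilon$, while

$$|g_-(y,T)|\le Cs^{-1/2}\|g_s^\tau(y,\cdot)\|_{L^2(\mathbb R)}\qquad(T\ge-s/2).\tag{12}$$

Consequently $g^\tau=0$ a.e. on $\{T<q(y)\}$. We may thus define

$$U^\tau(y,t)=\frac1t\int_{\mathbb R} e^{-T/t}g^\tau(y,T)\,dT,$$

$$V^\tau=e^{q(y)/t}U^\tau=\frac1t\int_0^\infty e^{-T/t}g^\tau(y,T+q(y))\,dT.$$

By the unitary map of §2, $V^\tau\in\mathcal H$ and $\|V^\tau\|\le1$.

Apply (8) to $u_s(y,\cdot)\mathbf 1_{(-1,\infty)}$. For $t>0$, with $g_-$ corresponding to $\tau=0$, it gives

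$$P_su_s(y,t)=\frac1t\int_{q(y)-1}^\infty\Big(1-\frac T{st}\Big)_+^{s-1}(g_s^0-g_-)(y,T)\,dT.$$

The factor $(1-T/(st))_+^{s-1}$ tends to $e^{-T/t}$ in $L^1\cap L^2$ of every half-line $(c,\infty)$. Using (12), the right side tends weakly in $L^2(\{|y|<R\})$ to $U^0(\cdot,t)$. Hence $W=V^0$, which proves the first two assertions.

**Step 3: a Cauchy–Riemann equation.** Fix $\tau$ and $t>0$. Test (11) against $\varphi(y)e^{-T/t}$ with $\varphi\in C_c^\infty(\mathbb R^d)$. This is legitimate because the $g^{\rho\tau}$ are bounded in $L^2$ and vanish for $T<q(y)$. We obtain

$$(\partial_r-it\,\tau\cdot\nabla_y)\,U^{r\tau}(\cdot,t)=0.$$

Extend $q$ to $\mathbb C^d$ as a polynomial. The smooth function $e^{q(y+irt\tau)/t}$ solves the same first-order equation. Hence so does the product

$$Z_r=e^{q(y+irt\tau)/t}\,U^{r\tau}=e^{-r^2tq(\tau)}e^{irQ\tau\cdot y}\,V^{r\tau}.$$

The map $r\mapsto Z_r$ is bounded and weakly continuous from $[0,1]$ to $L^2(\mathbb R^d)$. Its Fourier transform satisfies $\partial_r\hat Z_r=-t(\tau\cdot\xi)\hat Z_r$, so $\hat Z_0=e^{t\tau\cdot\xi}\hat Z_1$. In other words,

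$$\hat W(\xi,t)=e^{-t(q(\tau)-\tau\cdot\xi)}\,\hat Y(\xi,t),\qquad Y:=e^{iQ\tau\cdot y}V^\tau\in\mathcal H.$$

For a.e. $\xi$ this holds for all rational $t>0$, and so for all $t>0$. By uniqueness of the Laplace transform, the spectrum of $W$ lies in $\{k\ge q(\tau)-\tau\cdot\xi\}$. Since $\tau$ is arbitrary and $q$ is even, the proposition follows. ∎

## 4. Proof of Theorem 2

We work in the dilated set $s\Omega$ and put $N_su=e^{q(y)/t}P_su$. Convergence of functions on $\mathbb R^n_+$ is understood to be locally uniform.

### 4.1. Every limit belongs to $\mathcal H_\omega$

**Proposition 6.** *Let $s\to\infty$ along a sequence, and let $u_s\in H_0^s(s\Omega)$ have bounded norms. Then a subsequence of $N_su_s$ converges. Whenever $N_su_s\to W$, we have $W\in\mathcal H_\omega$ and $\|W\|\le\liminf\|u_s\|_s$.*

*Proof.* For fixed $s>n/2$, convergence in $H^s$ implies uniform convergence. By approximation, passage to a subsequence and scaling, it therefore suffices to treat $u_s\in C_c^\infty(s\Omega)$ with $\|u_s\|_s\le1$, and to prove the norm bound in the form $\|W\|\le1$.

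Fix $p\notin\Omega$, $p\ne0$. Put $\lambda=2p_n/|p|^2$, $b=p/(s|p|^2)$, and

$$\Phi_b(x)=\frac{x-b|x|^2}{j_b(x)},\qquad j_b(x)=1-2b\cdot x+|b|^2|x|^2.$$

This Möbius map has pole $sp\notin s\Omega$, conformal factor $1/j_b$, and inverse $\Phi_{-b}$. It tends to the identity locally uniformly as $s\to\infty$.

Define $\tilde u_s$ by (6). The last coordinate of $\Phi_b(x)$ is $(t-\lambda|x|^2/(2s))/j_b(x)$. So on compact subsets of $\mathbb R^n_+$, for large $s$,

$$P_su_s=j_b^{-n/2}\Big(1-\frac{\lambda|x|^2}{2st}\Big)^s\,(P_s\tilde u_s)\circ\Phi_b.\tag{13}$$

The prefactor tends to $e^{-\lambda|x|^2/(2t)}$. Hence $P_su_s$ converges if and only if $P_s\tilde u_s$ does.

*Compactness.* By (2), $\Omega\subset\{t>-M|x|^2/2\}$ for large $M$. Choose $p=-(2/M)e_n$. Then $\lambda=-M$ and $\tilde u_s\in C_c^\infty(\mathbb R^n_+)$. Apply the reproducing property and (5) in $B_R(Re_n)$, and let $R\to\infty$. Writing $L_s$ for the kernel $L_s^\phi$ with $\phi=t$, we get

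$$|P_s\tilde u_s(x)|^2\le L_s(x,x),$$

$$|P_s\tilde u_s(x)-P_s\tilde u_s(x')|^2\le L_s(x,x)-2L_s(x,x')+L_s(x',x').$$

The kernels $L_s$ are locally bounded and locally Lipschitz, uniformly for $s\ge n+2$. Arzelà–Ascoli gives a convergent subsequence.

*Identification.* Suppose $N_su_s\to W$. Now take any $p\notin\Omega$ with $\lambda>0$, and put $\tilde q=q-\frac\lambda2|y|^2$. We check that $\tilde u_s$ satisfies (9) with $\tilde q$.

Let $|\tilde y|\le R$ and $-1\le\tilde t\le(\tilde q(\tilde y)-\varepsilon)/s$, and let $x=\Phi_{-b}(\tilde x)$. Then $y=\tilde y+O(1/s)$. For large $s$, the function $s\tilde t+\frac\lambda2\tilde t^2$ is increasing on this range of $\tilde t$. Therefore

$$st=\frac{s\tilde t+\frac\lambda2\tilde t^2+\frac\lambda2|\tilde y|^2}{1+O(1/s)}\le q(y)-\varepsilon+O(1/s).$$

Since $x$ stays bounded, (2) gives $x\notin s\Omega$ for large $s$, as required.

By (13), $e^{\tilde q(y)/t}P_s\tilde u_s\to e^{\lambda t/2}W$. Apply Proposition 5 to this limit. Multiplication by $e^{-\lambda t/2}$ is an isometry of $\mathcal H$ that shifts the spectrum by $\lambda/2$. Thus $W\in\mathcal H$, $\|W\|\le1$, and on the spectrum of $W$

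$$k\ge\frac\lambda2+\max_{|\tau|\le1}\Big(\tau\cdot\xi-\frac12(\lambda I-Q)\tau\cdot\tau\Big).$$

By the definition of $\kappa$, we may let $\lambda\to\kappa$. This gives $W\in\mathcal H_\omega$. ∎

### 4.2. Inscribed balls generate $\mathcal H_\omega$

Call $V$ *recoverable* if there are $v_s\in H_0^s(s\Omega)$, defined for all large $s$, with $N_sv_s\to V$ and $\|v_s\|_s\to\|V\|$. By Proposition 6, such a $V$ lies in $\mathcal H_\omega$.

If also $u_s\in H_0^s(s\Omega)$ is bounded and $N_su_s\to W$ along a sequence, then

$$\mathcal E_s(v_s,u_s)\to\langle V,W\rangle.\tag{14}$$

Indeed, Proposition 6 gives $\liminf\|v_s+zu_s\|_s^2\ge\|V+zW\|^2$ for all $z\in\mathbb C$. Every limit point $c$ of the left side of (14) therefore satisfies

$$2\operatorname{Re}\big(\bar z\,(c-\langle V,W\rangle)\big)\ge-C|z|^2\qquad\text{for all }z.$$

This forces $c=\langle V,W\rangle$.

By (14), the recoverable functions form a linear space. Let $\mathcal M$ be its closure.

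**Proposition 7.** $\mathcal M=\mathcal H_\omega$.

*Proof.* Fix $\lambda>\kappa$. The matrix $A_\lambda=\lambda I-Q$ is positive definite.

**Step 1: one ball.** For $z\in\mathbb R^d$ and $c>0$ put

$$\ell(y)=q(y)+\tfrac12A_\lambda(y-z)\cdot(y-z)+c,\qquad B_s=\big\{st>\ell(y)+\tfrac\lambda2t^2\big\}.$$

The quadratic part of $\ell$ is $\frac\lambda2|y|^2$, so $B_s$ is a ball for large $s$.

We claim that $B_s\subset s\Omega$ for large $s$. For some $\varepsilon\in(0,\lambda/2)$ we have $\ell(y)\ge q(y)+\varepsilon|y|^2$ for all $y$. Hence $s^{-1}B_s\subset\{t>q(y)+\varepsilon|x|^2\}$. By (2), the part of $s^{-1}B_s$ in a fixed neighborhood of $0$ lies in $\Omega$. Moreover, the balls $s^{-1}B_s$ converge to $\{t>\frac\lambda2|x|^2\}$. Since $\lambda>\kappa$, the closure of this ball lies in $\Omega\cup\{0\}$. The claim follows by compactness.

The function $\phi$ associated with $B_s$ in (5) is

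$$\phi_s=\big(1+O(s^{-2})\big)\Big(t-\frac{\ell(y)+\frac\lambda2t^2}{s}\Big),$$

where the first factor is a constant. Fix $x'\in\mathbb R^n_+$ and put

$$v_s=\sqrt s\,\Gamma(s)\,\phi_s(x')^{-s}\,G_s^{B_s}(\cdot,x').$$

The measures $s\theta^{s-1}d\theta$ concentrate at $\theta=1$. So (5) and (7) give

$$\|v_s\|_s^2\to K_*(x',x'),\qquad N_sv_s\to e^{-c/t}\,\Theta_z\,K_*(\cdot,x'),$$

where

$$\Theta_z(y,t)=\exp\Big(-\frac{A_\lambda(y-z)\cdot(y-z)}{2t}-\frac{\lambda t}2\Big).$$

The multiplier $e^{-c/t}\Theta_z$ is isometric, so this limit is recoverable. The functions $K_*(\cdot,x')$ span a dense subspace of $\mathcal H_*$. Letting $c\to0$, we conclude that

$$\Theta_z\mathcal H_*\subset\mathcal M\qquad\text{for all }z\in\mathbb R^d.\tag{15}$$

**Step 2: averaging over balls.** For $\zeta\in\mathbb R^d$ put

$$k_\lambda(\zeta)=\tfrac12\big(\lambda+A_\lambda^{-1}\zeta\cdot\zeta\big),\qquad E_\zeta(y,t)=e^{i\zeta\cdot y-tk_\lambda(\zeta)}.$$

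Let $\mu_\varepsilon$ be the Gaussian probability measure with mean $\zeta$ and covariance $\varepsilon I$. For $\operatorname{Re}t>0$, Gaussian integration gives

$$\int_{\mathbb R^d} e^{i\zeta\cdot z-\varepsilon|z|^2/2}\,\Theta_z\,dz=\frac{(2\pi t)^{d/2}}{\sqrt{\det A_\lambda}}\int E_\eta\,d\mu_\varepsilon(\eta).$$

Let $W\in\mathcal H_*$. Membership in $\mathcal H_*$ means that $\hat W(\xi,\cdot)\in e^{-t|\xi|}\mathsf H$ for a.e. $\xi$. Hence $(t+\varepsilon)^{-d/2}W\in\mathcal H_*$ as well. Apply (15) to this function and integrate in $z$ against the integrable weight above. We get

$$\Big(\frac t{t+\varepsilon}\Big)^{d/2}\Big(\int E_\eta\,d\mu_\varepsilon(\eta)\Big)W\in\mathcal M.$$

These multipliers have modulus at most $1$. As $\varepsilon\to0$, they converge to $E_\zeta$ a.e. on $\mathbb R^d\times i\mathbb R$. Thus $E_\zeta\mathcal H_*\subset\mathcal M$. Equivalently, $\mathcal M$ contains every function with spectrum in the cone

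$$\{(\xi,k):\ k\ge k_\lambda(\zeta)+|\xi-\zeta|\}.\tag{16}$$

**Step 3: the cones cover the spectrum.** Let $\tau$ be a maximizer in (3) for $\xi=\zeta$. The Lagrange condition gives $\zeta=(A+\nu I)\tau$, with $\nu\ge0$ and $\nu(1-|\tau|^2)=0$. Therefore

$$\omega(\zeta)=\tfrac12\big(\kappa+\nu+(A+\nu I)\tau\cdot\tau\big).$$

Take $\lambda=\kappa+\nu+\varepsilon$. Then $A_\lambda=A+(\nu+\varepsilon)I$, so $A_\lambda^{-1}\zeta\cdot\zeta\le(A+\nu I)\tau\cdot\tau$. Hence $k_\lambda(\zeta)\le\omega(\zeta)+\varepsilon/2$.

It follows that the interiors of the cones (16) cover $\{k>\omega(\xi)\}$. Countably many suffice, and the graph of $\omega$ has measure zero. So $\mathcal M=\mathcal H_\omega$. ∎

### 4.3. Convergence of the Green functions

Take any sequence $s\to\infty$ and points $x_s'=(y_s',t_s')\to x'\in\mathbb R^n_+$. The functional $u\mapsto N_su(x'_s)$ on $H_0^s(s\Omega)$ is represented by

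$$\gamma_s=\sqrt s\,\Gamma(s)\,(t_s')^{-s}e^{q(y'_s)/t'_s}\,G_s^{s\Omega}(\cdot,x_s').$$

Since $\|\gamma_s\|_s=N_s(\gamma_s/\|\gamma_s\|_s)(x'_s)$, Proposition 6 shows that these norms are bounded.

Let $W\in\mathcal H_\omega$ be a subsequential limit of $N_s\gamma_s$. For recoverable $V$, (14) gives

$$\langle V,W\rangle=\lim\mathcal E_s(v_s,\gamma_s)=\lim N_sv_s(x_s')=V(x').$$

By Proposition 7, $W=K_\omega(\cdot,x')$. Thus $N_s\gamma_s\to K_\omega(\cdot,x')$ along the whole sequence. As the points $x_s'$ were arbitrary, the convergence is locally uniform in both variables. The scaling law

$$G_s^{s\Omega}(x,x')=s^{2s-n}G_s^\Omega(x/s,x'/s)$$

now gives the formula in Theorem 2.

### 4.4. The sign of the limit

If $A=0$, then $K_\omega=e^{-\kappa(t+t')/2}K_*>0$.

Otherwise $Ae=ae$ for some unit vector $e$ and some $a>0$. For $\xi=re$, the maximum in (3) is attained at a multiple of $e$, and

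$$\omega(re)-\frac\kappa2=\begin{cases}r^2/(2a),&|r|\le a,\\ |r|-a/2,&|r|\ge a.\end{cases}\tag{17}$$

Suppose that $K_\omega\ge0$, and take $t+t'=1$ in (4). Then $e^{\kappa/2-\omega}$ is a continuous integrable function, equal to $1$ at the origin, with nonnegative inverse Fourier transform. So it is the characteristic function of a random vector $Y$.

By (17), the characteristic function of $e\cdot Y$ equals $e^{-r^2/(2a)}$ near $r=0$. Hence $e\cdot Y$ has all the moments of a Gaussian. A Gaussian law is determined by its moments, so this characteristic function equals $e^{-r^2/(2a)}$ for all $r$. That contradicts (17) for $|r|>a$.

Therefore $K_\omega(x,x')<0$ for some $x,x'$, and $G_s^\Omega(x/s,x'/s)<0$ for all large $s$. Since $G_s^\Omega$ is positive on the diagonal, it changes sign. ∎

## 5. Proof of Theorem 1

We use three classical facts about convexity; see [16] for background.

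1. A convex function has a second-order Taylor expansion almost everywhere (Alexandrov). Its pointwise Hessian is the density of the absolutely continuous part of its distributional Hessian, which is a nonnegative matrix-valued measure.
2. A closed, connected, locally convex subset of $\mathbb R^n$ is convex (Tietze–Nakajima).
3. The a.e. defined Gauss curvature $\mathcal K$ of a convex body has boundary integral at most $|S^{n-1}|$.

Let $\Omega$ be a bounded semiconvex domain with inradius $R$. By fact 1, $\partial\Omega$ is twice differentiable at almost every point. If $Q\ne\kappa I$ at one such point, Theorem 2 gives the conclusion.

Suppose instead that $Q=\kappa I$ almost everywhere. We show that $\Omega$ is a ball. Since $1/\kappa$ is the radius of an inscribed ball, $Q\ge R^{-1}I$ almost everywhere.

Consider a local graph function $h$. Its pointwise Hessian is then nonnegative a.e. The singular part of its distributional Hessian is nonnegative by semiconvexity. Hence $h$ is convex, and $\Omega$ is convex by fact 2. By fact 3,

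$$R^{1-n}|\partial\Omega|\le\int_{\partial\Omega}\mathcal K\le|S^{n-1}|.$$

The isoperimetric inequality gives $|\Omega|\le|B_R|$. The open convex set $\Omega$ contains a ball of radius $R$, so it equals that ball. ∎

## 6. Proof of Theorem 3

Fix $s>1$ and put $I=(-1,1)$. Functions on $I$ are real and extended by zero. For $u\in H^{s-1}(\mathbb R)$ put

$$\Lambda(u)=\sup\{|\mathcal E_{s-1}(u,w)|:\ w\in H_0^s(I),\ \|w\|_s\le1\}<\infty.$$

We allow $\|u\|_{s-2}^2=\frac1{2\pi}\int|\eta|^{2s-4}|\hat u|^2d\eta$ to be infinite.

**Lemma 8.** *Suppose the slab $S$ is $s$-positive. If $u\in H_0^s(I)$ solves $(-\Delta)^su=f$ in $I$ with $0\le f\in L^2(I)$, then*

$$\binom s2\|u\|_{s-2}^2\le s^2\Lambda(u)^2.\tag{18}$$

*Proof.* Define

$$a_k(v,w)=\frac1{2\pi}\int(\eta^2+k^2)^s\,\hat v\,\overline{\hat w}\,d\eta,\qquad F(k)=\max_{v\in H_0^s(I)}\Big(2\int fv-a_k(v,v)\Big).$$

The function $F$ is even, bounded and continuous.

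Take nonnegative $\varphi,\psi\in C_c^\infty(\mathbb R^d)$. Let $U$ solve (1) in $S$ with right side $\varphi(y)f(t)$. The Fourier transform in $y$ reduces this problem to the forms $a_{|\xi|}$, and gives

$$0\le\int_SU(y,t)\,\psi(y)f(t)\,dy\,dt=(2\pi)^{-d}\int F(|\xi|)\,\hat\varphi\,\overline{\hat\psi}\,d\xi.$$

So the inverse Fourier transform of $F(|\xi|)$ is a nonnegative measure $\mu$. It is finite because $F$ is bounded. Thus $F(k)=\int\cos(ky_1)\,d\mu(y)$.

Put $e_k=a_k-a_0$. Substituting $v=u+w$ in the definition of $F$ gives

$$F(k)=F(0)-e_k(u,u)+\max_w\big(-2e_k(u,w)-a_k(w,w)\big).\tag{19}$$

By dominated convergence, $k^{-2}e_k(u,\cdot)\to s\,\mathcal E_{s-1}(u,\cdot)$ in the dual of $H_0^s(I)$ as $k\to0$. Since $a_k\ge a_0$, the maximum in (19) lies between $0$ and $(s^2\Lambda(u)^2+o(1))k^4$. In particular,

$$F(k)=F(0)-\alpha k^2+o(k^2),\qquad\alpha=s\|u\|_{s-1}^2.$$

Fatou's lemma gives $\frac12\int y_1^2\,d\mu\le\alpha$. Since $\cos z\ge1-z^2/2$, it follows that $F(k)\ge F(0)-\alpha k^2$ for all $k$. By (19),

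$$\frac1{2\pi}\int\frac{(\eta^2+k^2)^s-|\eta|^{2s}-sk^2|\eta|^{2s-2}}{k^4}\,|\hat u|^2\,d\eta\le s^2\Lambda(u)^2+o(1).$$

The quotient is nonnegative because $s>1$. It tends to $\binom s2|\eta|^{2s-4}$ for $\eta\ne0$. Another use of Fatou's lemma proves (18). ∎

We now contradict (18). For every $r>0$, the following identities hold in $I$ [8]:

$$(-\Delta)^r(1-t^2)_+^r=\Gamma(2r+1),\qquad(-\Delta)^r\big[t(1-t^2)_+^r\big]=\Gamma(2r+2)\,t.\tag{20}$$

Both functions belong to $H_0^r(I)$. For $\eta>0$ their Fourier transforms are, respectively,

$$C_r\,\eta^{-r-1/2}J_{r+1/2}(\eta),\qquad-iC_r\,\eta^{-r-1/2}J_{r+3/2}(\eta),\tag{21}$$

where $C_r=\sqrt\pi\,2^{r+1/2}\Gamma(r+1)$.

**The case $1<s\le\frac32$.** Take $u=(1-t^2)_+^s$. Since $\hat u(0)>0$, we have $\|u\|_{s-2}=\infty$. This contradicts (18).

**The case $s>\frac32$.** For $b>1$, the Möbius map $t\mapsto(1-bt)/(b-t)$ preserves $I$. By (6) and (20), the function

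$$u_b(t)=\frac{(1-t^2)_+^s}{b-t}$$

belongs to $H_0^s(I)$ and satisfies

$$(-\Delta)^su_b=\Gamma(2s+1)(b^2-1)^s(b-t)^{-2s-1}>0\quad\text{in }I.$$

If $S$ were $s$-positive, (18) would therefore hold for every $u_b$.

As $b\downarrow1$, $u_b$ tends to $M(t)=(1+t)(1-t^2)_+^{s-1}$. Let $l=\lfloor s\rfloor-1$, so that $s-2<l\le s-1$. The derivatives of $u_b$ up to order $l$ are bounded uniformly for $1<b<2$ and converge a.e. Hence $u_b\to M$ in $H^l(\mathbb R)$.

Since $2s-2\le l+s$, we have $\Lambda(v)\le C\|v\|_{H^l}$, so $\Lambda(u_b)\to\Lambda(M)$. Applying Fatou's lemma on the left side, we see that (18) would also hold for $M$.

We compute both sides. By (20), the function

$$w=\frac{(1-t^2)_+^s}{2s}\Big(\frac1{2s-1}+\frac t{2s+1}\Big)\in H_0^s(I)$$

satisfies $(-\Delta)^sw=(-\Delta)^{s-1}M$ in $I$. Hence $\Lambda(M)=\|w\|_s$.

For $\nu>1$, the Weber–Schafheitlin formula [18, §13.41] gives

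$$\int_0^\infty J_\nu^2\,\frac{d\eta}\eta=\frac1{2\nu},\qquad\int_0^\infty J_\nu^2\,\frac{d\eta}{\eta^3}=\frac1{4\nu(\nu^2-1)}.$$

Use (21) and $C_s=2sC_{s-1}$. With all sums taken over $\nu\in\{s-\frac12,s+\frac12\}$,

$$\|M\|_{s-2}^2=\frac{C_{s-1}^2}\pi\sum_\nu\frac1{4\nu(\nu^2-1)},\qquad\|w\|_s^2=\frac{C_{s-1}^2}\pi\sum_\nu\frac1{8\nu^2(\nu+1)}.$$

Therefore

$$\binom s2\|M\|_{s-2}^2-s^2\Lambda(M)^2=\frac{s\,C_{s-1}^2}{8\pi}\sum_\nu\frac{s-\nu}{\nu^2(\nu^2-1)}>0,$$

because $\nu^2(\nu^2-1)$ is positive and increasing for $\nu>1$. This contradicts (18). So $S$ is not $s$-positive for any $s>1$.

**Subdomains of the slab.** Choose $0\le f\in L^2(S)$ whose solution $U$ has a nonzero negative part. For open $\Omega\subset S$, the solution $U_\Omega$ with right side $f|_\Omega$ is the orthogonal projection of $U$ onto $H_0^s(\Omega)$.

Choose $\varphi\in C_c^\infty(S)$ so that $\|U-\varphi\|_s$ is smaller than the distance from $U$ to the closed cone of nonnegative functions in $H_0^s(S)$. Put $\Sigma=\operatorname{supp}\varphi$. If $\Sigma\subset\Omega$, then $\|U-U_\Omega\|_s\le\|U-\varphi\|_s$, so $U_\Omega$ is not nonnegative. The ellipsoids in the statement contain $\Sigma$ for large $R$. ∎
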